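\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Syl}{Syl}

\begin{document}

\title{Subnormalizers and solvability without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\spr(G)$ be the probability that $\langle x\rangle$ is subnormal in
$\langle x,y\rangle$, for random elements $x,y$ of a finite group $G$. Using
the classification of finite simple groups and computer calculations, Gheri
showed that $\spr(G)\leq 1/6$ when $G$ is not solvable. We give a short proof
that uses neither. It rests on a counting argument with Sylow subgroups and on
Burnside's theorem on conjugacy classes of prime power size.
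\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \textit{subnormalizer} of an element $x\in G$ is
the set $S_G(x)$ of all $y\in G$ such that $\langle x\rangle$ is subnormal in
$\langle x,y\rangle$. Averaging its size gives the probability
\[
\spr(G)=\frac{1}{|G|^2}\sum_{x\in G}|S_G(x)|.
\]

Several theorems deduce a property of $G$ from the behaviour of a random pair
of elements. Gustafson \cite{gustafson} showed that $G$ is abelian if the pair
commutes with probability greater than $5/8$. Guralnick and Wilson \cite{gw}
found the corresponding thresholds $1/2$ for nilpotence and $11/30$ for
solvability. Recently Lucchini \cite{lucchini} proved, using the classification
of finite simple groups (CFSG), that $G$ is solvable if the pair generates a
nilpotent subgroup with probability greater than $1/12$. The invariant
$\spr(G)$ was introduced by Gheri in \cite{gheri:nil}, and the following is the
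main result of his paper \cite{gheri:solv}.

\begin{teo}\label{main}
Every finite group $G$ with $\spr(G)>1/6$ is solvable. The constant cannot be
lowered, since $\spr(A_5)=1/6$.
\end{teo}

The proof in \cite{gheri:solv}, which is the only earlier one we know, goes
through the finite simple groups twice: once to bound the subnormalizers of
elements of order $3$, and once to count $2$-elements. It also needs estimates
for fixed point ratios and calculations with GAP.

Here we derive Theorem \ref{main} from one inequality that is valid in every
finite group (Proposition \ref{ineq}). Apart from Sylow theory and other basic
facts, we quote only the following classical result.

\begin{teo}[Burnside, see {\cite[Theorem 3.9]{isaacs}}]\label{burnside}
In a finite nonabelian simple group, the size of the conjugacy class of a
nonidentity element is never a prime power.
\end{teo}

Some of the ingredients have earlier sources. Proposition \ref{oneprime} is a
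version for cosets of \cite[Lemma 4.1]{gheri:solv}, which Gheri deduces from
Casolo's formula for the order of the subnormalizer of a $p$-subgroup
\cite{casolo}. We prove it directly, by a cancellation of chains of
$p$-subgroups of the kind used by Kn\"orr and Robinson \cite{kr} and in proofs
of Webb's conjecture \cite{symonds,bux}. The idea of adding one prime at a time
is borrowed from the theory of conjugacy classes of $\pi$-elements, see
\cite[Proposition 5]{mn}.

Throughout, groups are finite, $p$ is a prime and $\pi$ is a set of primes. We
write $n_\pi$ for the $\pi$-part of an integer $n$, and $p'$ for the set of
primes other than $p$.

\section{Outline of the proof}\label{outline}

For $x,y\in G$, let
\[
X(x,y)=\langle x^{y^i}\mid i\in\mathbb Z\rangle
\]
be the normal closure of $\langle x\rangle$ in $\langle x,y\rangle$. A
nilpotent subnormal subgroup lies in the Fitting subgroup, and every subgroup
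of a nilpotent group is subnormal. Hence $y\in S_G(x)$ if and only if $X(x,y)$
is nilpotent.

We call $(x,y)$ a \textit{$\pi$-pair} if $X(x,y)$ is a nilpotent $\pi$-group.
For $H\leq G$ and $g\in N_G(H)$, we denote by $\Omega_\pi(H,g)$ the set of
$\pi$-pairs in $H\times Hg$. We also put $\Omega_\pi(G)=\Omega_\pi(G,1)$ and
\[
\spr_\pi(G)=\frac{|\Omega_\pi(G)|}{|G|\,|G|_\pi}.
\]
Thus $\spr_\emptyset(G)=1$, while $\spr_\pi(G)=\spr(G)$ when $\pi$ contains all
the prime divisors of $|G|$. The argument has three steps.

\begin{itemize}
\item[\textit{Step 1}] We count the $p$-pairs in $H\times Hg$ exactly
(Proposition \ref{oneprime}).
\item[\textit{Step 2}] We deduce that $\spr_\pi(G)$ cannot increase when a
prime $p$ is added to $\pi$, and we estimate its decrease in terms of the
centralizer of a Sylow $p$-subgroup (Proposition \ref{ineq}).
\item[\textit{Step 3}] We apply this estimate twice to a nonsolvable group
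whose proper quotients are solvable. The first application gives
$\spr_{p'}(G)\leq 2/3$ for a suitable $p\geq5$. The second gives
$\spr(G)\leq 1/6$, unless $G\simeq A_5$, where we compute $\spr(G)$ by
\textit{Step 1}.
\end{itemize}

\section{The number of $p$-pairs}

This section is devoted to \textit{Step 1}.

\begin{prop}\label{oneprime}
If $H\leq G$ and $g\in N_G(H)$, then $|\Omega_p(H,g)|=|H|\,|H|_p$.
\end{prop}

We need the Frattini argument in the following form.

\begin{lem}\label{frattini}
If $D\leq G$ and $y\in N_G(D)$, then
\[
\sum_{R\in\Syl_p(D)}|N_G(R)\cap Dy|=|D|.
\]
\end{lem}

\begin{proof}
Let $R\in\Syl_p(D)$. By Sylow's theorem $R^{y^{-1}}=R^d$ for some $d\in D$. So
$N_G(R)\cap Dy$ contains $dy$, and is therefore a coset of $N_D(R)$. The sum
has $|D:N_D(R)|$ terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneprime}]
By a \textit{chain} we mean a sequence $\sigma=(Q_0<\dots<Q_n)$ of
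$p$-subgroups of $H$, all normal in $Q_n$. We allow $n=0$ and $Q_0=1$. Let
$N_G(\sigma)$ be the intersection of the subgroups $N_G(Q_i)$, let
$N_H(\sigma)=H\cap N_G(\sigma)$, and put $\nu(\sigma)=|N_G(\sigma)\cap Hg|$. We
evaluate in two ways the sum over all chains
\[
W=\sum_\sigma(-1)^n\,|Q_0|\,\nu(\sigma).
\]

\textit{First evaluation.} The sum counts, with sign $(-1)^n$, the triples
$(x,y,\sigma)$ with $x\in Q_0$ and $y\in N_G(\sigma)\cap Hg$. Fix
$(x,y)\in H\times Hg$ and write $X=X(x,y)$. The chains that occur with $(x,y)$
are those normalized by $y$ with $X\leq Q_0$. There are none unless $X$ is a
$p$-group, so assume that it is. Then the one-term chain $(X)$ occurs, with
sign $+1$.

Any other chain $\sigma$ that occurs has $X<Q_n$. Let $Y$ be the normal closure
of $X$ in $Q_n$. Then $y$ normalizes $Y$ and $Y\leq Q_0$. Also $Y<Q_n$, because
$Q_n$ is a $p$-group. If $Y=Q_0$, delete $Y$ from $\sigma$; otherwise insert it
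below $Q_0$. This changes neither $Q_n$ nor $Y$, so it is a sign-reversing
involution on the chains other than $(X)$ that occur with $(x,y)$. Hence each
$p$-pair contributes $1$, and $W=|\Omega_p(H,g)|$.

\textit{Second evaluation.} Call $\sigma$ \textit{complete} if its top term,
which is a normal $p$-subgroup of $N_H(\sigma)$, is a Sylow $p$-subgroup of
$N_H(\sigma)$. If $\sigma$ is not complete and $R\in\Syl_p(N_H(\sigma))$, then
appending $R$ to $\sigma$ gives a complete chain $\sigma_R$. Every complete
chain with at least two terms arises exactly once in this way. Indeed, let $R$
be its top term and $\sigma$ the chain of the remaining terms. Then $R$ is a
Sylow $p$-subgroup of its own normalizer in $N_H(\sigma)$, hence of
$N_H(\sigma)$, and so $\sigma$ is not complete.

Let $\sigma$ be a chain that is not complete, and put $D=N_H(\sigma)$. The set
$N_G(\sigma)\cap Hg$ is either empty or a coset $Dy$ with $y\in N_G(D)$. By
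Lemma \ref{frattini}, in both cases
\[
\nu(\sigma)=\sum_{R\in\Syl_p(D)}\nu(\sigma_R).
\]
The chains $\sigma_R$ have the same bottom term as $\sigma$ and the opposite
sign, so their contributions to $W$ cancel that of $\sigma$. Only the complete
one-term chains are left, and these are the Sylow $p$-subgroups of $H$. Using
Lemma \ref{frattini} again, we obtain
\[
W=|H|_p\sum_{R\in\Syl_p(H)}|N_G(R)\cap Hg|=|H|_p\,|H|.\qedhere
\]
\end{proof}

\section{The number of $\pi$-pairs}

The goal of \textit{Step 2} is the following inequality.

\begin{prop}\label{ineq}
Let $p\notin\pi$ and $P\in\Syl_p(G)$. Then
\[
\spr_{\pi\cup\{p\}}(G)\leq\frac1p\,\spr_\pi(G)
+\Bigl(1-\frac1p\Bigr)\frac{1}{|G:C_G(P)|_\pi}.
\]
\end{prop}

Let $H\leq G$ and $g\in N_G(H)$. For $(x,y)\in\Omega_\pi(H,g)$ put
\[
D=D(x,y)=C_H(X(x,y)).
\]
This subgroup is normalized by $y$. If $d\in D$, then $dy$ and $y$ induce the
same automorphism of $X(x,y)$, so $X(x,dy)=X(x,y)$ and $D(x,dy)=D$. Therefore
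the sets $\{x\}\times Dy$ partition $\Omega_\pi(H,g)$. We call them
\textit{blocks}.

\begin{lem}\label{addprime}
If $p\notin\pi$, then
\[
|\Omega_{\pi\cup\{p\}}(H,g)|=\sum_{(x,y)\in\Omega_\pi(H,g)}|D(x,y)|_p.
\]
\end{lem}

\begin{proof}
Write a $(\pi\cup\{p\})$-element $z\in H$ as $z=xb$, where $x$ is its
$\pi$-part and $b$ is its $p$-part. For $y\in Hg$, the group $X(z,y)$ is
generated by $X(x,y)$ and $X(b,y)$. So $(z,y)$ is a $(\pi\cup\{p\})$-pair if
and only if $(x,y)$ is a $\pi$-pair, $(b,y)$ is a $p$-pair, and $X(b,y)$
centralizes $X(x,y)$. Since $y$ normalizes $D(x,y)$, the last condition means
that $b\in D(x,y)$.

It follows that the $(\pi\cup\{p\})$-pairs $(z,y)$ for which $(x,y)$ lies in a
given block $\{x\}\times Dy_0$ correspond bijectively to the pairs
$(b,y)\in\Omega_p(D,y_0)$. By Proposition \ref{oneprime} there are $|D|\,|D|_p$
of them. As the block has $|D|$ elements, the formula follows.
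\end{proof}

We have $|D(x,y)|_p\leq|H|_p$ and $|\Omega_\emptyset(H,g)|=|H|$. Adding one
prime at a time, we get the next result.

\begin{cor}\label{monotone}
We have $|\Omega_\pi(H,g)|\leq|H|\,|H|_\pi$. Moreover, if $\pi\subseteq\rho$,
then $\spr_\rho(G)\leq\spr_\pi(G)\leq1$.
\end{cor}

\begin{proof}[Proof of Proposition \ref{ineq}]
Take $H=G$, and let $s$ be the number of $\pi$-pairs $(x,y)$ with
$|D(x,y)|_p=|P|$. Every other $\pi$-pair has $|D(x,y)|_p\leq|P|/p$, so Lemma
\ref{addprime} gives
\begin{equation}\label{split}
|\Omega_{\pi\cup\{p\}}(G)|\leq
\frac{|P|}{p}\,|\Omega_\pi(G)|+\Bigl(1-\frac1p\Bigr)|P|\,s.
\end{equation}

To bound $s$, we count the triples $(x,y,R)$ such that
\[
(x,y)\in\Omega_\pi(G),\quad R\in\Syl_p(G),\quad R\leq D(x,y),\quad y\in N_G(R).
\]
A block $\{x\}\times Dy_0$ yields no triple if $|D|_p<|P|$. If $|D|_p=|P|$,
then by Lemma \ref{frattini} it yields $|D|$ triples, which is its own size. So
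there are exactly $s$ triples.

Now fix $R$ and write $C=C_G(R)$. The pairs that occur with $R$ lie in
$C\times N_G(R)$, which is the union of $|N_G(R):C|$ sets of the form
$C\times Cg$ with $g\in N_G(C)$. By Corollary \ref{monotone} there are at most
$|N_G(R)|\,|C|_\pi$ such pairs. Summing over the $|G:N_G(P)|$ choices of $R$,
we find
\[
s\leq|G|\,|C_G(P)|_\pi.
\]
It remains to substitute this in \eqref{split} and to divide by
$|G|\,|G|_\pi\,|P|$.
\end{proof}

\section{Nonsolvable groups}

We now carry out \textit{Step 3}. Let $G$ be nonsolvable. Subnormality is
preserved by homomorphisms, so $\spr(G)\leq\spr(G/K)$ for every $K\unlhd G$. To
show that $\spr(G)\leq1/6$, we may therefore assume that all proper quotients
of $G$ are solvable. Then $G$ has a unique minimal normal subgroup $N$, and $N$
is a direct product of nonabelian simple groups.

\begin{lem}\label{twoprimes}
Let $q$ be a prime divisor of $|N|$ and let $Q\in\Syl_q(G)$. Then $|G:C_G(Q)|$
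is divisible by at least two prime divisors of $|N|$ other than $q$.
\end{lem}

\begin{proof}
The nontrivial normal subgroup $Q\cap N$ of $Q$ contains an element $z\neq1$ of
$Z(Q)$. The class size $|z^N|$ divides $|z^G|$, which is prime to $q$ and
divides $|G:C_G(Q)|$. Also, $|z^N|$ is the product of the class sizes of the
components of $z$ in the simple factors of $N$. By Theorem \ref{burnside} it
has at least two prime divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ and $N$ be as above, and let $p$ be the largest prime divisor of $|N|$.
By Lemma \ref{twoprimes}, $|N|$ has at least three prime divisors, so $p\geq5$.
Choose a prime $q\neq p$ dividing $|N|$, and let $Q\in\Syl_q(G)$. The same
lemma provides a prime $r\notin\{p,q\}$ dividing $|G:C_G(Q)|$. By Corollary
\ref{monotone}, and by Proposition \ref{ineq} for the set $\{r\}$ and the prime
$q$,
\[
\spr_{p'}(G)\leq\spr_{\{q,r\}}(G)\leq\frac1q+\Bigl(1-\frac1q\Bigr)\frac1r
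=1-\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac1r\Bigr)\leq\frac23.
\]
Let $P\in\Syl_p(G)$ and $m=|G:C_G(P)|_{p'}$. Proposition \ref{ineq}, now with
$\pi=p'$, gives
\begin{equation}\label{final}
\spr(G)\leq\frac{2}{3p}+\Bigl(1-\frac1p\Bigr)\frac1m.
\end{equation}

Let $k=|G:N_G(P)|$ be the number of Sylow $p$-subgroups of $G$. Then
$k\equiv1\pmod p$ and $k$ divides $m$. Since $P\cap N$ is a nontrivial
$p$-subgroup of $N$, it is not normal in $N$, and so $N$ does not normalize
$P$. Hence $k>1$, and $G$ acts faithfully on its $k$ Sylow $p$-subgroups.

Suppose that $p\geq7$. If $m<12$, then $p=7$ and $m=k=8$, contrary to Lemma
\ref{twoprimes}. So $m\geq12$, and \eqref{final} yields
\[
\spr(G)\leq\frac1{12}+\frac{7}{12p}\leq\frac16.
\]

Suppose that $p=5$. Then $6$ divides $m$, by Lemma \ref{twoprimes}. If
$m\geq24$, then \eqref{final} yields
\[
\spr(G)\leq\frac2{15}+\frac1{30}=\frac16.
\]
Otherwise $m\in\{6,12,18\}$, which forces $k=6$. So $G$ embeds in $S_6$, and
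$P$ is generated by a $5$-cycle. Hence $C_G(P)=P$ and $|G|=5m\leq90$. As $G$ is
nonsolvable, $G\simeq A_5$.

Finally, let $G=A_5$. Every element $x\neq1$ has prime order, say $\ell$, and
then $y\in S_G(x)$ if and only if $(x,y)$ is an $\ell$-pair. By Proposition
\ref{oneprime} there are $60\,(|G|_\ell-1)$ such pairs with $x\neq1$, for each
$\ell\in\{2,3,5\}$. Together with the $60$ pairs $(1,y)$, this gives
\[
\spr(A_5)=\frac{60\,(1+3+2+4)}{60^2}=\frac16.
\]
This settles the last case and shows that the bound is sharp.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bux}
K.-U. Bux, \emph{Orbit spaces of subgroup complexes, Morse theory, and a new
proof of a conjecture of Webb}, Topology Proc. \textbf{24} (1999), 39--51.

\bibitem{casolo}
C. Casolo, \emph{On the subnormalizer of a $p$-subgroup}, J. Pure Appl. Algebra
\textbf{77} (1992), 231--238.

\bibitem{gheri:nil}
P. Gheri, \emph{Subnormalizers and the degree of nilpotence in finite groups},
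arXiv:2001.08128.

\bibitem{gheri:solv}
P. Gheri, \emph{Subnormalizers and solvability in finite groups},
arXiv:2007.03554.

\bibitem{gw}
R. M. Guralnick and J. S. Wilson, \emph{The probability of generating a finite
soluble group}, Proc. London Math. Soc. (3) \textbf{81} (2000), 405--427.

\bibitem{gustafson}
W. H. Gustafson, \emph{What is the probability that two group elements
commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{isaacs}
I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New
York, 1976.

\bibitem{kr}
R. Kn\"orr and G. R. Robinson, \emph{Some remarks on a conjecture of Alperin},
J. London Math. Soc. (2) \textbf{39} (1989), 48--60.

\bibitem{lucchini}
A. Lucchini, \emph{Characterizing finite solvable groups through the nilpotency
probability}, arXiv:2604.04534.

\bibitem{mn}
A. Mar\'oti and H. N. Nguyen, \emph{On the number of conjugacy classes of
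$\pi$-elements in finite groups}, Arch. Math. (Basel) \textbf{102} (2014),
101--108; arXiv:1306.0747.

\bibitem{symonds}
P. Symonds, \emph{The orbit space of the $p$-subgroup complex is contractible},
Comment. Math. Helv. \textbf{73} (1998), 400--405.

\end{thebibliography}

\end{document}
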